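\documentclass[10pt,conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb,amsthm,bm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{alg}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\He}{\mathrm{H}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bGam}{\bm{\Gamma}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vh}{\mathbf{h}}
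\newcommand{\vn}{\mathbf{n}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\bm{\alpha}}
\newcommand{\vde}{\bm{\delta}}
\newcommand{\vmu}{\bm{\mu}}
\newcommand{\vpi}{\bm{\pi}}
\newcommand{\vrho}{\bm{\rho}}
\newcommand{\vxi}{\bm{\xi}}
\newcommand{\bmax}{\beta^{\max}_{\cO}}
\newcommand{\bmin}{\beta^{\min}_{\cO}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}

\title{A Short Proof of the Optimality of Approximate Message Passing for Large MIMO Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
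Jeon, Ghods, Maleki, and Studer argued that their message-passing detector, IO-LAMA, is individually optimal in large multiple-input multiple-output (MIMO) systems whenever its state evolution has a unique fixed point. Their argument rests on the state-evolution theorem and on the replica prediction for the optimal detector. We prove both ingredients, in the form that optimality requires, from textbook probability. State evolution follows from one adaptive QR decomposition. The fixed-point equation of the optimal detector follows from deleting one transmit antenna, without interpolation, side information, or spatial coupling. The proof covers every finite complex constellation and prior, all of the original optimality regimes, and noiseless recovery.
\end{abstract}

\section{Introduction}

A receiver with $M$ antennas observes $\vy=\bH\vs+\vn$ and knows the matrix $\bH\in\C^{M\times K}$. The $K$ transmit symbols $s_\ell$ are i.i.d.\ on a finite constellation $\cO\subset\C$, $|\cO|\ge2$, with probabilities $p_a>0$. The entries of $\bH$ are i.i.d.\ $\CN(0,1/M)$, the noise is $\vn\sim\CN(\mathbf 0,N_0\bI)$ with $N_0\ge0$, and $\vs,\bH,\vn$ are independent. The symbol error rate is minimized by the individually optimal (IO) detector
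\begin{align*}
(\mathrm{IO})\quad s_\ell^{\mathrm{IO}}=\argmax_{a\in\cO}\pi_\ell(a),
\end{align*}
where $\pi_\ell(a)=\Pr[s_\ell=a\mid\vy,\bH]$. We work in the large-system limit $M\to\infty$, $K/M\to\beta\in(0,\infty)$.

Evaluating $\pi_\ell$ directly takes a sum over $|\cO|^K$ vectors. The main result of Jeon, Ghods, Maleki, and Studer \cite{JGMS,JGMSlong} is that an approximate message passing (AMP) algorithm, called IO-LAMA, solves (IO) in the large-system limit if a scalar fixed-point equation has only one solution. They give thresholds on $\beta$ and $N_0$ that guarantee this.

\subsection{Contributions}

We give a short, self-contained proof of this result. It has two parts, one for each result that \cite{JGMS} imports.

For the algorithm (Theorem~\ref{thm:se}), we treat the noise as an extra column of $\bH$ and run a QR decomposition along the successive estimation errors. State evolution (SE) then reduces to one linear recursion in a fixed dimension, in which two terms cancel. No Gram matrix is inverted, no covariance between iterations is identified, and neither a Lipschitz estimate nor a bound on $\|\bH\|$ is needed.

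For the IO detector (Lemma~\ref{lem:post}), we study the posterior distribution of the \emph{noise}. The inner product of two samples from it concentrates, by Markov's inequality applied at two nearby noise levels. Deleting one column of $\bH$ then gives both the scalar Gaussian channel seen by a symbol and the equation for its variance. The model is never perturbed, and its limiting mutual information is never computed.

Pythagoras' theorem joins the two parts. It shows that the soft outputs and the decisions of IO-LAMA approach those of the IO detector (Theorem~\ref{thm:opt}).

\subsection{Relevant Prior Art}

AMP is due to Donoho, Maleki, and Montanari \cite{DMM}. Bayati and Montanari \cite{BM} proved SE with Bolthausen's conditioning technique \cite{Bolt}; see \cite{FVRS} for an exposition. Closest to our argument are those of Lu \cite{Lu}, Li and Wei \cite{LW}, and Reeves \cite{Reeves}. From this line of work we take the adaptive orthonormal bases and the completion of projected Gaussian vectors by independent variables. Li and Wei use two families of Gaussian vectors and control two residual terms. Reeves gives a concise coupling for symmetric matrices, with error bounds for Lipschitz updates and a positive definite SE covariance. These results are more general or more quantitative than ours. Our saving comes from the linearity of the residual update, which makes the decomposition triangular, as in the classical bidiagonalization of a Gaussian matrix \cite{Silv}. One Gaussian family then suffices.

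Tanaka \cite{Tanaka} and Guo and Verd\'u \cite{GV} predicted the behavior of the IO detector by the replica method. After early work by Montanari and Tse \cite{MT}, the formulas for the mutual information and the minimum mean-squared error (MMSE) of real-valued systems were proved by Reeves and Pfister \cite{RP} and by Barbier, Macris, Dia, and Krzakala \cite{BMDK}. The first proof controls the non-Gaussianity of an added measurement, and it contains an almost-everywhere fixed-point relation for the MMSE that is the closest precursor of Lemma~\ref{lem:post}. The second uses interpolation and spatial coupling, and it also establishes the MMSE optimality of AMP. Adaptive interpolation \cite{BMadapt,BKMMZ} simplified these proofs. It works with a family of interpolating models and an auxiliary channel that forces overlap concentration. These works also select among several fixed points, which optimality under uniqueness does not require. Posterior marginals are studied through the TAP free energy in \cite{CFLM}, and by leaving out both a variable and an observation in \cite{SS}.

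Deleting a variable, and deducing overlap concentration from differentiability of a free energy, are standard ideas of the cavity method \cite{Tal}; see also \cite{MRS}. Free-energy concentration for the binary model appears in \cite{KM}. Our contribution here is to apply these ideas to the noise alone and to close the equation with the same deleted column.

\subsection{Notation}

Vectors and matrices are boldface. The superscripts $*$, $\mathrm T$, and $\He$ denote conjugate, transpose, and conjugate transpose, and $\langle\vx\rangle$ is the average of the entries of $\vx$. Our $K$ and $M$ are $M_{\mathrm T}$ and $M_{\mathrm R}$ in \cite{JGMS}. The variables $S\sim p$ and $Z\sim\CN(0,1)$ are independent. We write $\vpi_\ell=(\pi_\ell(a))_{a\in\cO}$, and $\one_a\in\mathbb R^{\cO}$ is the indicator vector of $a$. A term $o_P(1)$ tends to zero in probability.

\section{IO-LAMA and Its State Evolution}

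We first recall the algorithm and then state how it behaves in large systems.

\subsection{The Algorithm}

For $v>0$, the posterior distribution of $S$ given $S+\sqrt vZ=z$ is the vector $\sP(z,v)$ with entries
\begin{align*}
\sP_a(z,v)=\frac{p_ae^{-|z-a|^2/v}}{\sum_{b\in\cO}p_be^{-|z-b|^2/v}}.
\end{align*}
Let $\sF(z,v)$ and $\sG(z,v)>0$ be its mean and variance. All three functions are bounded and continuous. With $W=\sqrt vZ$, define the mean-squared error (MSE) function
\begin{align*}
\Psi(v)=\E|S-\sF(S+W,v)|^2=\E\,\sG(S+W,v).
\end{align*}
The error $S-\sF$ is orthogonal to functions of $S+W$, and $W=(S+W-\sF)-(S-\sF)$. This gives an identity that both parts of the proof use:
\begin{align}\label{eq:orth}
\E\big[W^*(S-\sF(S+W,v))\big]=-\Psi(v).
\end{align}

\begin{alg}[IO-LAMA \cite{JGMS}]
Start from $\hat s^1_\ell=\E S$, $\vr^1=\vy-\bH\hat\vs^1$, and $\gamma_1=N_0+\beta\Var S$. For $t\ge1$, set
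\begin{align*}
\vz^t&=\hat\vs^t+\bH^\He\vr^t,\\
\hat\vs^{t+1}&=\sF(\vz^t,\gamma_t),\\
\gamma_{t+1}&=N_0+\beta\langle\sG(\vz^t,\gamma_t)\rangle,\\
\vr^{t+1}&=\vy-\bH\hat\vs^{t+1}+b_t\vr^t,
\end{align*}
where $b_t=(\gamma_{t+1}-N_0)/\gamma_t$ and $\sF,\sG$ act entrywise. The soft output is $\hat\vpi^t_\ell=\sP(z^t_\ell,\gamma_t)$, and the decision $\hat a^t_\ell$ is its most likely symbol.
\end{alg}

Ties, here and in (IO), are broken by a fixed order on $\cO$. In the variables of \cite{JGMS}, $\gamma_t=N_0(1+\tau^t)$; our form also makes sense at $N_0=0$.\footnote{The initialization in \cite{JGMS} is $\vr^1=\vy$. It agrees with ours when $\E S=0$, as for equiprobable QAM and PSK. Otherwise $\bH\hat\vs^1$ must be subtracted, or $\vz^1$ would be biased by $\E S$.}

\subsection{Decoupling of the Iterates}

The following theorem is \cite[Thm.~1]{JGMS} with the mode of convergence made explicit. We prove it in Appendix~\ref{app:se}.

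\begin{thm}\label{thm:se}
Let $N_0\ge0$, $\sigma_1^2=N_0+\beta\Var S$, and
\begin{align}\label{eq:se}
\sigma_{t+1}^2=N_0+\beta\Psi(\sigma_t^2).
\end{align}
For each $t$, almost surely, $\gamma_t\to\sigma_t^2$ and
\begin{align}\label{eq:emp}
\frac1K\sum_{\ell=1}^K\psi(s_\ell,z^t_\ell,\gamma_t)\to\E\,\psi(S,S+\sigma_tZ,\sigma_t^2)
\end{align}
for every continuous $\psi$ on $\cO\times\C\times(0,\infty)$ such that $|\psi(a,z,v)|/(1+|z|^2)$ is bounded.
\end{thm}

The pairs $(s_\ell,z^t_\ell)$ are exchangeable. Taking expectations of products of the averages \eqref{eq:emp}, for bounded $\psi$, therefore shows that any fixed number of these pairs converge to independent copies of $(S,S+\sigma_tZ)$. This is the decoupling into parallel Gaussian channels described in \cite{JGMS}.

\section{Optimality of IO-LAMA}

We now compare IO-LAMA with the IO detector and derive the conditions of \cite{JGMS}. As there, the limit $M\to\infty$ is taken before $t\to\infty$.

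\subsection{Fixed Points and the IO Detector}

A posterior mean need not determine a decision, so we also use the MMSE of the indicator vector,
\begin{align*}
\Phi(v)=\E\|\one_S-\sP(S+\sqrt vZ,v)\|^2.
\end{align*}
Set $\Psi(0)=\Phi(0)=0$. The next lemma collects standard scalar facts, which we prove in Appendix~\ref{app:scalar}.

\begin{lem}\label{lem:scalar}
The functions $\Psi$ and $\Phi$ are continuous and nondecreasing on $[0,\infty)$, and both are $o(v)$ as $v\to0$. On $(0,\infty)$, $\Psi$ is real analytic and $0<\Psi\le\Var S$.
\end{lem}

It follows that $\sigma_2^2\le\sigma_1^2$ and that every solution $v\ge0$ of
\begin{align}\label{eq:fp}
v=N_0+\beta\Psi(v)
\end{align}
is at most $\sigma_1^2$. By monotonicity and continuity, $\sigma_t^2$ decreases to the largest solution, $v_+$. Let $v_-$ be the smallest solution.

The same equation governs the true posterior. This is the step for which \cite{JGMS} appeals to the replica method; our proof is in Appendix~\ref{app:post}.

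\begin{lem}\label{lem:post}
Every sequence of sizes $M\to\infty$ has a subsequence with the following property. For almost every $N_0>0$, there is a solution $v$ of \eqref{eq:fp} such that, along the subsequence, $(s_1,\vpi_1)$ converges in distribution to $(S,\sP(S+\sqrt vZ,v))$.
\end{lem}

Monotonicity in $N_0$ removes both the subsequence and the exceptional noise levels. This gives the main theorem, proved in Appendix~\ref{app:opt}. By symmetry, the quantities in it do not depend on $\ell$.

\begin{thm}\label{thm:opt}
For every $\beta>0$, $N_0\ge0$, and $t\ge1$,
\begin{align}\label{eq:soft}
\limsup_{M\to\infty}\E\|\hat\vpi^t_\ell-\vpi_\ell\|^2\le\Phi(\sigma_t^2)-\Phi(v_-).
\end{align}
If \eqref{eq:fp} has a unique solution, then the right-hand side vanishes as $t\to\infty$, and
\begin{align}\label{eq:hard}
\lim_{t\to\infty}\limsup_{M\to\infty}\Pr\big[\hat a^t_\ell\ne s_\ell^{\mathrm{IO}}\big]=0.
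\end{align}
In particular, IO-LAMA then attains the minimum symbol error rate in the limit.
\end{thm}

\subsection{Noiseless Recovery}

For $N_0=0$, uniqueness is decided by one threshold.

\begin{defi}[\cite{JGMS}]
The exact recovery threshold is $\bmax=\min_{v>0}v/\Psi(v)$.
\end{defi}

The minimum exists because, by Lemma~\ref{lem:scalar}, the ratio diverges at $0$ and at $\infty$. The next result contains \cite[Thm.~3]{JGMS} and is proved in Appendix~\ref{app:rec}.

\begin{thm}\label{thm:rec}
Let $N_0=0$. If $\beta<\bmax$, then almost surely
\begin{align*}
\lim_{t\to\infty}\lim_{M\to\infty}\tfrac1K\|\hat\vs^t-\vs\|^2&=0,\\
\lim_{t\to\infty}\limsup_{M\to\infty}\tfrac1K\,|\{\ell:\hat a^t_\ell\ne s_\ell\}|&=0.
\end{align*}
If $\beta\ge\bmax$, then the first limit is positive.
\end{thm}

\subsection{The Three Optimality Regimes}

Write \eqref{eq:fp} as $u(v)=N_0$, where $u(v)=v-\beta\Psi(v)$. A \emph{critical value} of $u$ is a number $u(v)$ with $v>0$ and $u'(v)=0$.

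\begin{defi}[\cite{JGMS}]
The minimum recovery threshold is $\bmin=1/\sup_{v>0}\Psi'(v)$. For $\beta>\bmin$, the noise levels $N_0^{\min}(\beta)$ and $N_0^{\max}(\beta)$ are the infimum and the supremum of the critical values of $u$.
\end{defi}

\begin{cor}\label{cor:reg}
Equation \eqref{eq:fp} has a unique solution, and hence \eqref{eq:hard} holds, in each of the following cases:
\begin{enumerate}
\item[(i)] $\beta\le\bmin$;
\item[(ii)] $\bmin<\beta<\bmax$ and $N_0<N_0^{\min}(\beta)$;
\item[(iii)] $\beta>\bmin$ and $N_0>N_0^{\max}(\beta)$.
\end{enumerate}
\end{cor}

The proof is in Appendix~\ref{app:reg}. These cases are all the entries marked optimal in \cite[Table~II]{JGMS}. Theorem~\ref{thm:opt} also covers any noise level between $N_0^{\min}(\beta)$ and $N_0^{\max}(\beta)$ at which the solution is unique.

\section{Conclusions}

We have proved that IO-LAMA is asymptotically individually optimal under the conditions of \cite{JGMS}, without assuming a state-evolution theorem or a replica formula. The algorithm and the posterior obey the same scalar equation, and in both cases the orthogonality relation \eqref{eq:orth} closes the argument. When there are several fixed points, the proof shows that SE reaches the largest one and gives the bound \eqref{eq:soft}. It does not determine which of them describes the IO detector.

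\appendices

\section{Proof of Theorem~\ref{thm:se}}\label{app:se}

\emph{Step 1: Absorbing the noise.}
Write $\vn=\sqrt{MN_0}\,\vh_0$, where $\bA=[\bH,\vh_0]$ has i.i.d.\ $\CN(0,1/M)$ entries and is independent of $\vs$. Let $\ve^t\in\C^{K+1}$ be $\vs-\hat\vs^t$ with the entry $\sqrt{MN_0}$ appended. With $b_0=0$ and $\vr^0=\mathbf 0$,
\begin{align}\label{eq:aug}
\vr^t=\bA\ve^t+b_{t-1}\vr^{t-1},
\end{align}
and $\vz^t-\vs$ consists of the first $K$ entries of $\bA^\He\vr^t-\ve^t$.

Fix a number $T$ of iterations, and let $M,K>T$. Apply Gram--Schmidt to $\ve^1,\dots,\ve^T$ to get orthonormal vectors $\vv_1,\dots,\vv_T$. If $\ve^t$ lies in the span of $\vv_1,\dots,\vv_{t-1}$, use the first standard basis vector outside that span in its place. Then apply Gram--Schmidt to $\bA\vv_1,\dots,\bA\vv_T$ to get $\vu_1,\dots,\vu_T$. By \eqref{eq:aug}, $\vr^t$ lies in the span of $\vu_1,\dots,\vu_t$.

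Let $\cF_t$ be generated by $\vs$ and by $\bA\vv_i,\bA^\He\vu_i$ for $i\le t$. Inductively, $\cF_t$ determines $\vr^t$ and $\bA^\He\vr^t$, and hence $\vz^t$, $\gamma_{t+1}$, $b_t$, $\ve^{t+1}$, and $\vv_{t+1}$.

\emph{Step 2: An adaptive QR decomposition.}
Let $\bU$ and $\bV$ have columns $\vu_t$ and $\vv_t$. We construct a $(K+1)\times T$ matrix $\bGam$ with i.i.d.\ $\CN(0,1)$ entries, independent of $\vs$, such that
\begin{align}\label{eq:qr}
\big\|\bA^\He\bU-\bV-\bGam/\sqrt M\big\|\to0\quad\text{almost surely.}
\end{align}

The matrix $\bB_t=(\bI-\sum_{i\le t}\vu_i\vu_i^\He)\bA$ vanishes on $\vv_1,\dots,\vv_t$. Regard it as a map from $\{\vv_1,\dots,\vv_t\}^\perp$ to $\{\vu_1,\dots,\vu_t\}^\perp$. We claim that, given $\cF_t$, it has i.i.d.\ $\CN(0,1/M)$ entries in $\cF_t$-measurable orthonormal bases.

This holds for $t=0$. Assume it for $t-1$, condition on $\cF_{t-1}$, and take $\vv_t$ as the first basis vector of the domain. The first column is $\bB_{t-1}\vv_t=\chi_t\vu_t$ with $\chi_t>0$, where $M\chi_t^2$ is a sum of $M-t+1$ independent unit exponentials. Condition also on this column, and take $\vu_t$ as the first basis vector of the target space. By unitary invariance, the other columns still have i.i.d.\ $\CN(0,1/M)$ entries. In these bases,
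\begin{align*}
\bB_{t-1}=\begin{bmatrix}\chi_t&\vw_t^\He\\ \mathbf 0&\bB_t\end{bmatrix},
\qquad \bA^\He\vu_t=\chi_t\vv_t+\vw_t,
\end{align*}
where $\sqrt M\vw_t$ is standard complex Gaussian in $\{\vv_1,\dots,\vv_t\}^\perp$ and independent of $\bB_t$. Since $\bA-\bB_{t-1}$ is $\cF_{t-1}$-measurable, $\cF_t$ is generated by $\cF_{t-1}$, $\chi_t\vu_t$, and $\vw_t$. This proves the claim.

With fresh i.i.d.\ $\CN(0,1)$ variables $\eta_{ti}$, let column $t$ of $\bGam$ be
\begin{align*}
\textstyle\vg_t=\sqrt M\vw_t+\sum_{i\le t}\eta_{ti}\vv_i.
\end{align*}
Given $\cF_{t-1}$ and $\vg_1,\dots,\vg_{t-1}$, it is $\CN(\mathbf 0,\bI)$, so $\bGam$ has the required law. Column $t$ of the matrix in \eqref{eq:qr} has norm at most $|\chi_t-1|+\sum_i|\eta_{ti}|/\sqrt M$. This bound has fourth moment $O(M^{-2})$, and \eqref{eq:qr} follows by Borel--Cantelli.

\emph{Step 3: Fixing an outcome.}
We use convergence in the quadratic Wasserstein distance $\mathcal W_2$. It is equivalent to weak convergence together with convergence of second moments, and also to convergence of the averages of all continuous functions of at most quadratic growth \cite[Ch.~6]{Vil}. For empirical laws of $K$ points, it is unaffected by perturbations whose squared norms sum to $o(K)$.

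Let $\vxi_\ell^{\mathrm T}$ be row $\ell$ of $\bGam$. Almost surely, $\|\vxi_{K+1}\|=o(\sqrt M)$, and the empirical law of $(s_\ell,\vxi_\ell)_{\ell\le K}$ converges in $\mathcal W_2$ to the law of $(S,\vxi)$, where $\vxi\sim\CN(\mathbf 0,\bI_T)$ is independent of $S$. This follows from fourth moments and Borel--Cantelli, applied to a countable family of test functions.

Fix an outcome for which these limits and \eqref{eq:qr} hold. The rest of the proof is deterministic. Write
\begin{align*}
\ve^t=\sqrt M\,\bV\vc^t,\qquad\vr^t=\sqrt M\,\bU\vd^t,\qquad\vc^t,\vd^t\in\C^T.
\end{align*}
The $\vc^t$ are bounded because $\sF$ is bounded. Thus every subsequence has a further subsequence along which $\vc^t\to\val^t$, for some $\val^t$ and all $t\le T$. The limits in the theorem do not involve the $\val^t$, so it suffices to work along such a subsequence. Multiplying \eqref{eq:aug} by $\bU^\He/\sqrt M$ and using \eqref{eq:qr} gives
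\begin{align}\label{eq:coef}
\vd^t=\vc^t+\tfrac1M\bGam^\He\ve^t+b_{t-1}\vd^{t-1}+o(1).
\end{align}

\emph{Step 4: The cancellation.}
We show by induction that
\begin{align}\label{eq:ind}
\gamma_t\to\sigma_t^2,\qquad\|\val^t\|^2=\sigma_t^2,\qquad\vd^t\to\val^t.
\end{align}
Note that $\sigma_t^2>0$ for all $t$, even if $N_0=0$. For $t=1$, we have $\|\ve^1\|^2/M\to\sigma_1^2=\gamma_1$ and $\bGam^\He\ve^1/M\to\beta\,\E[\vxi^*(S-\E S)]=\mathbf 0$, so \eqref{eq:coef} gives \eqref{eq:ind}.

Assume \eqref{eq:ind} for $t$. By \eqref{eq:qr}, the vector $\bA^\He\vr^t-\ve^t-\bGam\val^t$ has norm $o(\sqrt M)$. Hence the empirical law of $(s_\ell,\vxi_\ell,z^t_\ell,\gamma_t)$ converges in $\mathcal W_2$ to the law of $(S,\vxi,S+W,\sigma_t^2)$, where $W=\vxi^{\mathrm T}\val^t\sim\CN(0,\sigma_t^2)$. This proves \eqref{eq:emp} for $t$.

If $t<T$, the test functions $\sG(z,v)$ and $|a-\sF(z,v)|^2$ show that $\gamma_{t+1}$ and $\|\ve^{t+1}\|^2/M$ both tend to $\sigma_{t+1}^2$. In particular, $b_t\to\beta\Psi(\sigma_t^2)/\sigma_t^2$. Since $\E[\vxi^*\mid S,W]=\val^tW^*/\sigma_t^2$, identity \eqref{eq:orth} yields
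\begin{align*}
\tfrac1M\bGam^\He\ve^{t+1}&\to\beta\,\E\big[\vxi^*(S-\sF(S+W,\sigma_t^2))\big]\\
&=-\frac{\beta\Psi(\sigma_t^2)}{\sigma_t^2}\,\val^t=-\lim b_t\vd^t.
\end{align*}
These two terms cancel in \eqref{eq:coef} for $t+1$, which leaves $\vd^{t+1}\to\val^{t+1}$. \qed

\section{Proof of Lemma~\ref{lem:scalar}}\label{app:scalar}

Both functions are MMSEs, so adding independent noise cannot decrease them, and $\Psi\le\Var S$. Positivity follows from $\sG>0$, and continuity on $(0,\infty)$ from bounded convergence. If $\Delta$ is the minimum distance of $\cO$, the nearest-point decision errs with probability at most $e^{-\Delta^2/(4v)}$. Using it as an estimator shows that $\Psi(v)$ and $\Phi(v)$ are $O(e^{-\Delta^2/(4v)})$.

For analyticity, put $\lambda=1/v$, $\zeta=\lambda z$, and $k_a=p_ae^{2\re(a^*\zeta)-\lambda|a|^2}$. From $\sG=\frac12\sum_{a,b}|a-b|^2\sP_a\sP_b$ we get
\begin{align*}
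\Psi(1/\lambda)=\sum_{a,b}\frac{|a-b|^2}{2\pi\lambda}\int_\C\frac{k_ak_b}{\sum_ck_c}\,e^{-|\zeta|^2/\lambda}\,\mathrm d^2\zeta.
\end{align*}
For complex $\lambda$ with $\re\lambda>0$ and $|\im\lambda|\max_a|a|^2<\pi/3$, we have $|\sum_ck_c|\ge\frac12\sum_c|k_c|$. There the integrand is holomorphic in $\lambda$ and bounded by $2|k_a|e^{-|\zeta|^2\re(1/\lambda)}$. Locally in $\lambda$ this has an integrable majorant, so the integral is holomorphic. \qed

\section{Proof of Lemma~\ref{lem:post}}\label{app:post}

We use two standard variance bounds \cite[Thms.~3.1 and 3.20]{BLM}. The Efron--Stein inequality states that a square-integrable function $f$ of independent blocks satisfies $\Var f\le\sum_j\E\Var_jf$, where $\Var_j$ is the variance over block $j$ alone. The Gaussian Poincar\'e inequality states that $\Var f(\vn)\le\frac12\E\|\nabla f(\vn)\|^2$ for smooth real $f$ and $\vn\sim\CN(\mathbf 0,\bI)$, with the gradient taken in the real coordinates.

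Put $\theta=N_0^{-1/2}$ and rescale, so that in this appendix $\vy=\theta\bH\vs+\vn$ with $\vn\sim\CN(\mathbf 0,\bI)$.

\emph{Step 1: The log-likelihood concentrates.}
Let
\begin{align*}
f(\theta)=\log\sum_{\vx\in\cO^K}p(\vx)\,e^{-\|\vn+\theta\bH(\vs-\vx)\|^2},
\end{align*}
where $p(\vx)=\prod_\ell p_{x_\ell}$. Let $f_\ell$ be the same quantity with the column $\vh_\ell$ and the symbol $s_\ell$ deleted. The terms with $x_\ell=s_\ell$ sum to $p_{s_\ell}e^{f_\ell}$, so
\begin{align*}
f-f_\ell=\log p_{s_\ell}-\log\pi_\ell(s_\ell).
\end{align*}
Since $x\log^2x\le1$ on $(0,1]$, we have $\E\log^2\pi_\ell(s_\ell)=\E\sum_a\pi_\ell(a)\log^2\pi_\ell(a)\le|\cO|$, and likewise for $p_{s_\ell}$. Thus $\E(f-f_\ell)^2\le4|\cO|$. As $f_\ell$ does not depend on the block $(\vh_\ell,s_\ell)$, this bounds the Efron--Stein term of that block. The gradient of $f$ in $\vn$ is $-2\E[\vn\mid\vy,\bH]$, so the block $\vn$ contributes at most $2M$. Altogether,
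\begin{align*}
\Var f\le4|\cO|K+2M.
\end{align*}

The posterior probability of the transmitted vector is $p(\vs)e^{-\|\vn\|^2-f}$. Hence $\E f=-M-I(\vs;\vy\mid\bH)$. The functions $I(\vs;\vy\mid\bH)/M$ are uniformly bounded and, by data processing, nondecreasing in $\theta$. By Helly's selection theorem, they converge pointwise along a subsequence to a nondecreasing function $J$. Along this subsequence, for every $\theta>0$,
\begin{align}\label{eq:conc}
\frac{f(\theta)}M,\ \frac{f_1(\theta)}M\to-1-J(\theta)\quad\text{in probability.}
\end{align}
A monotone function is differentiable almost everywhere. Fix $\theta$ at which $J'(\theta)$ exists, and put $q=1-\theta J'(\theta)/2$.

\emph{Step 2: The noise overlap concentrates.}
Draw $\vx$ from the posterior, independently of $\vs$ given $(\vy,\bH)$, and let $\vrho=\vy-\theta\bH\vx$ be its residual. Given $(\vy,\bH)$, the vectors $\vn$ and $\vrho$ are i.i.d. In particular $\vrho\sim\CN(\mathbf 0,\bI)$, so $\|\vrho\|^2/M$ and $\|\vn\|^2/M$ tend to $1$ in probability. For fixed $0<|\epsilon|<1$, put $\theta_\epsilon=(1+\epsilon)\theta$ and
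\begin{align*}
Y&=\|\vrho\|^2-\|(1+\epsilon)\vrho-\epsilon\vn\|^2\\
&=\epsilon\big(\|\vn\|^2-\|\vrho\|^2\big)-\epsilon(1+\epsilon)\|\vrho-\vn\|^2.
\end{align*}
Because $(1+\epsilon)\vrho-\epsilon\vn=\vn+\theta_\epsilon\bH(\vs-\vx)$, we have
\begin{align*}
\E[e^Y\mid\vs,\vn,\bH]=e^{f(\theta_\epsilon)-f(\theta)}.
\end{align*}
By Markov's inequality, $Y\le f(\theta_\epsilon)-f(\theta)+\sqrt M$ with probability at least $1-e^{-\sqrt M}$. With \eqref{eq:conc}, this gives
\begin{align*}
\epsilon(1+\epsilon)\frac{\|\vrho-\vn\|^2}M\ge J(\theta_\epsilon)-J(\theta)-o_P(1).
\end{align*}
Divide by $\epsilon(1+\epsilon)$ and let $\epsilon\to0$ from each side. It follows that $\|\vrho-\vn\|^2/M\to\theta J'(\theta)$ in probability, that is,
\begin{align}\label{eq:overlap}
\re(\vn^\He\vrho)/M\to q.
\end{align}
The second moments are bounded, so \eqref{eq:overlap} also holds in $L^1$. Since \eqref{eq:conc} covers $f_1$, the same argument proves \eqref{eq:overlap}, with the \emph{same} $q$, for the system without antenna~1.

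\emph{Step 3: Deleting one antenna.}
Write $\vh=\vh_1$. The data of the reduced system are $\cD=(\vy-\theta\vh s_1,\vh_2,\dots,\vh_K)$, and $(\vh,s_1)$ is independent of $(\cD,\vn)$. Let $\vrho_1,\vrho_2$ be the residuals of two independent samples from the reduced posterior, and put
\begin{align*}
\vmu=\E[\vn\mid\cD],\qquad\vde_j=\vrho_j-\vmu.
\end{align*}
The pair $(\vrho_1,\vrho_2)$ has the law of $(\vn,\vrho_1)$, so $\re(\vrho_1^\He\vrho_2)/M\to q$ in $L^1$. Conditioning on $(\cD,\vrho_1)$, and then on $\cD$, shows that $\re(\vrho_1^\He\vmu)/M$ and $\|\vmu\|^2/M$ also tend to $q$ in $L^1$. Thus $q\ge0$ and, in probability,
\begin{align}\label{eq:delta}
\frac{\|\vde_1\|^2}M\to1-q,\qquad\frac{\|\vde_1+\vde_2\|^2}M\to2(1-q).
\end{align}
We can write $\vh^\He\vmu=Z\|\vmu\|/\sqrt M$ with $Z\sim\CN(0,1)$ independent of $(\cD,s_1)$. Then $\vh^\He\vmu-\sqrt qZ\to0$ in $L^2$.

Now take expectations in \eqref{eq:overlap} for the full system, where $\vrho=\vn+\theta\sum_\ell\vh_\ell(s_\ell-x_\ell)$. With $m=\E[s_1\mid\vy,\bH]$, symmetry among the antennas gives
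\begin{align*}
q=1+\theta\tfrac KM\re\E[\vn^\He\vh\,(s_1-m)]+o(1).
\end{align*}
Since $m$ is a function of $(\cD,\vh,s_1)$, we may replace $\vn$ by $\E[\vn\mid\cD,\vh,s_1]=\vmu$. As $s_1-m$ is bounded,
\begin{align}\label{eq:close}
1-q=-\beta\theta\sqrt q\,\re\E[Z^*(s_1-m)]+o(1).
\end{align}
In particular $q\ne0$. Define $v=1/(\theta^2q)$.

\emph{Step 4: The scalar channel.}
By Bayes' rule, $\pi_1(a)$ is proportional to $p_aL(\theta(s_1-a))$, where for $d\in\C$
\begin{align*}
L(d)&=\E\big[e^{\|\vrho_1\|^2-\|\vrho_1+d\vh\|^2}\mid\cD,\vh\big]\\
&=e^{-|d|^2\|\vh\|^2-2\re(d^*\vh^\He\vmu)}X(d),\\
X(d)&=\E\big[e^{-2\re(d^*\vh^\He\vde_1)}\mid\cD,\vh\big].
\end{align*}
Fix $d$. Integrating first over $\vh$, which is independent of $(\vde_1,\vde_2)$, gives
\begin{align*}
\E X(d)&=\E e^{|d|^2\|\vde_1\|^2/M}\to e^{|d|^2(1-q)},\\
\E X(d)^2&=\E e^{|d|^2\|\vde_1+\vde_2\|^2/M}\to e^{2|d|^2(1-q)}.
\end{align*}
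The limits follow from \eqref{eq:delta} and uniform integrability. To check the latter, note that $(\vde_1+\vde_2)/4$ is the average of $\vrho_1,\vrho_2,-\vmu,-\vmu$. For every $c>0$, Jensen's inequality therefore gives
\begin{align*}
\E e^{c\|\vde_1+\vde_2\|^2/M}\le\E e^{16c\|\vn\|^2/M}\to e^{16c},
\end{align*}
and the same bound holds for $\vde_1$ alone.

Hence $\Var X(d)\to0$ and $X(d)\to e^{|d|^2(1-q)}$ in probability. Since $\|\vh\|^2\to1$,
\begin{align*}
\log L(d)&=-q|d|^2-2\sqrt q\re(d^*Z)+o_P(1)\\
&=|Z|^2-|Z+\sqrt q\,d|^2+o_P(1).
\end{align*}
We may substitute $d=\theta(s_1-a)$, because it takes finitely many values. Then $|Z+\sqrt q\,d|^2=|s_1+\sqrt vZ-a|^2/v$, so
\begin{align*}
\vpi_1=\sP(s_1+\sqrt vZ,v)+o_P(1).
\end{align*}
This is the claimed convergence. It also shows that the bounded variable $m-\sF(s_1+\sqrt vZ,v)$ tends to zero in $L^2$. By \eqref{eq:orth}, equation \eqref{eq:close} becomes
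\begin{align*}
1-q=\beta\theta\sqrt{q/v}\,\Psi(v)=\beta\Psi(v)/v.
\end{align*}
Multiplying by $v$ and using $qv=N_0$ gives \eqref{eq:fp}. \qed

\section{Proof of Theorem~\ref{thm:opt}}\label{app:opt}

Take $\ell=1$ and let $R_M(N_0)=\E\|\one_{s_1}-\vpi_1\|^2$. This is the MMSE of $\one_{s_1}$ given $(\vy,\bH)$, so it is nondecreasing in $N_0$. We claim that
\begin{align}\label{eq:lower}
\liminf_{M\to\infty}R_M(N_0)\ge\Phi(v_-).
\end{align}
For $N_0=0$ this is trivial, since $v_-=0$. For $N_0>0$, take a sequence of sizes that attains the lower limit and apply Lemma~\ref{lem:post} to it. Choose noise levels $\nu_j\uparrow N_0$ outside the exceptional set, with corresponding solutions $v_j$. Along the subsequence, $R_M(N_0)\ge R_M(\nu_j)\to\Phi(v_j)$ for each $j$. The $v_j$ are bounded, and by continuity each of their limit points solves \eqref{eq:fp} at $N_0$, so it is at least $v_-$. This proves \eqref{eq:lower}.

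Since $\hat\vpi^t_1$ is a function of $(\vy,\bH)$, Pythagoras' theorem gives
\begin{align*}
\E\|\hat\vpi^t_1-\vpi_1\|^2=\E\|\one_{s_1}-\hat\vpi^t_1\|^2-R_M(N_0).
\end{align*}
The first term on the right tends to $\Phi(\sigma_t^2)$ by Theorem~\ref{thm:se}, symmetry, and bounded convergence. This proves \eqref{eq:soft}. If $v_-=v_+=v$, then $\sigma_t^2\to v$ and the bound vanishes.

It remains to prove \eqref{eq:hard}. If $N_0=0$, then $\bH$ is almost surely injective on $\cO^K$, so $\vpi_1=\one_{s_1}$. Different decisions then force $\|\hat\vpi^t_1-\vpi_1\|\ge1/2$, and \eqref{eq:soft} suffices.

Let $N_0>0$, so that $v>0$. Write $\gap(\cdot)$ for the difference between the two largest entries of a vector. Different decisions force $\gap(\hat\vpi^t_1)\le2\|\hat\vpi^t_1-\vpi_1\|$. For every $\eta>0$, therefore,
\begin{align*}
\Pr[\hat a^t_1\ne s_1^{\mathrm{IO}}]\le{}&\Pr[\gap(\hat\vpi^t_1)\le\eta]\\
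&+4\eta^{-2}\,\E\|\hat\vpi^t_1-\vpi_1\|^2.
\end{align*}
Let $M\to\infty$ and then $t\to\infty$. The second term vanishes. By Theorem~\ref{thm:se} and the portmanteau theorem, the upper limit of the first is at most $\Pr[\gap(\sP(S+\sqrt vZ,v))\le\eta]$. As $\eta\to0$, this tends to the probability of a tie. That probability is zero, because for $a\ne b$ the set $\{z:\sP_a(z,v)=\sP_b(z,v)\}$ is a line. \qed

\section{Proof of Theorem~\ref{thm:rec}}\label{app:rec}

By Theorem~\ref{thm:se}, $\|\hat\vs^{t+1}-\vs\|^2/K\to\Psi(\sigma_t^2)$ almost surely. A wrong decision forces $\|\one_{s_\ell}-\hat\vpi^t_\ell\|\ge1/2$, so the upper limit of the fraction of errors is at most $4\Phi(\sigma_t^2)$. If $\beta<\bmax$, then $\beta\Psi(v)<v$ for all $v>0$. Hence $\sigma_t^2\to v_+=0$, and both quantities vanish. If $\beta\ge\bmax$, then $\beta\Psi(v)\ge v$ for some $v>0$. As $\Psi$ is bounded, the intermediate value theorem gives $v_+\ge v$, so $\Psi(v_+)>0$. \qed

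\section{Proof of Corollary~\ref{cor:reg}}\label{app:reg}

By Lemma~\ref{lem:scalar}, $u(0)=0$, $u(v)>0$ for small $v>0$, and $u(v)\to\infty$ as $v\to\infty$. In case (i), $u'\ge0$. Being analytic and nonconstant, $u$ is then strictly increasing, and the solution is unique.

For (ii) and (iii), suppose that $u(v_1)=u(v_2)=N_0$ with $0\le v_1<v_2$. The minimum of $u$ on $[v_1,\infty)$ is at most $N_0$ and is attained at an interior point; if it equals $N_0$, take $v_2$. The maximum of $u$ on $[0,v_2]$ is positive and at least $N_0$. It too is attained at an interior point; if it equals $N_0$, then $v_1>0$ and we take $v_1$. Both extrema are thus critical values. Hence $N_0^{\min}(\beta)\le N_0\le N_0^{\max}(\beta)$, which contradicts both (ii) and (iii). \qed

\begin{thebibliography}{99}

\bibitem{JGMS} C.~Jeon, R.~Ghods, A.~Maleki, and C.~Studer, ``Optimality of large MIMO detection via approximate message passing,'' in \emph{Proc. IEEE ISIT}, 2015, arXiv:1510.06095.

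\bibitem{JGMSlong} C.~Jeon, R.~Ghods, A.~Maleki, and C.~Studer, ``Optimal data detection in large MIMO,'' arXiv:1811.01917, 2018.

\bibitem{DMM} D.~L. Donoho, A.~Maleki, and A.~Montanari, ``Message-passing algorithms for compressed sensing,'' \emph{Proc. Natl. Acad. Sci. USA}, vol.~106, 2009.

\bibitem{BM} M.~Bayati and A.~Montanari, ``The dynamics of message passing on dense graphs, with applications to compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.

\bibitem{Bolt} E.~Bolthausen, ``An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model,'' \emph{Commun. Math. Phys.}, vol.~325, 2014.

\bibitem{FVRS} O.~Y. Feng, R.~Venkataramanan, C.~Rush, and R.~J. Samworth, ``A unifying tutorial on approximate message passing,'' arXiv:2105.02180, 2021.

\bibitem{Lu} Y.~M. Lu, ``Householder Dice: A matrix-free algorithm for simulating dynamics on Gaussian and random orthogonal ensembles,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, 2021.

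\bibitem{LW} G.~Li and Y.~Wei, ``A non-asymptotic distributional theory of approximate message passing for sparse and robust regression,'' arXiv:2401.03923, 2024.

\bibitem{Reeves} G.~Reeves, ``Dimension-free bounds for generalized first-order methods via Gaussian coupling,'' arXiv:2508.10782, 2025.

\bibitem{Silv} J.~W. Silverstein, ``The smallest eigenvalue of a large dimensional Wishart matrix,'' \emph{Ann. Probab.}, vol.~13, 1985.

\bibitem{Tanaka} T.~Tanaka, ``A statistical-mechanics approach to large-system analysis of CDMA multiuser detectors,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, 2002.

\bibitem{GV} D.~Guo and S.~Verd\'u, ``Randomly spread CDMA: Asymptotics via statistical physics,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.

\bibitem{MT} A.~Montanari and D.~Tse, ``Analysis of belief propagation for non-linear problems: The example of CDMA (or: How to prove Tanaka's formula),'' in \emph{Proc. IEEE ITW}, 2006.

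\bibitem{RP} G.~Reeves and H.~D. Pfister, ``The replica-symmetric prediction for compressed sensing with Gaussian matrices is exact,'' arXiv:1607.02524, 2016.

\bibitem{BMDK} J.~Barbier, N.~Macris, M.~Dia, and F.~Krzakala, ``Mutual information and optimality of approximate message-passing in random linear estimation,'' arXiv:1701.05823, 2017.

\bibitem{BMadapt} J.~Barbier and N.~Macris, ``The adaptive interpolation method: A simple scheme to prove replica formulas in Bayesian inference,'' \emph{Probab. Theory Relat. Fields}, vol.~174, 2019.

\bibitem{BKMMZ} J.~Barbier, F.~Krzakala, N.~Macris, L.~Miolane, and L.~Zdeborov\'a, ``Optimal errors and phase transitions in high-dimensional generalized linear models,'' \emph{Proc. Natl. Acad. Sci. USA}, vol.~116, 2019.

\bibitem{CFLM} M.~Celentano, Z.~Fan, L.~Lin, and S.~Mei, ``Mean-field variational inference with the TAP free energy: Geometric and statistical properties in linear models,'' arXiv preprint, 2023.

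\bibitem{SS} M.~S\'aenz and P.~Sur, ``Characterizing finite-dimensional posterior marginals in high-dimensional GLMs via leave-one-out,'' arXiv:2601.00091, 2026.

\bibitem{Tal} M.~Talagrand, \emph{Mean Field Models for Spin Glasses}, vols.~I and II. Springer, 2011.

\bibitem{MRS} E.~Mordecki, A.~A. Rahman, and M.~S\'aenz, ``A contiguity approach to replica symmetric marginals,'' arXiv:2608.12309, 2026.

\bibitem{KM} S.~B. Korada and N.~Macris, ``Tight bounds on the capacity of binary input random CDMA systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.

\bibitem{Vil} C.~Villani, \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford Univ. Press, 2013.

\end{thebibliography}

\end{document}
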